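\documentclass{article}
\usepackage[margin=3.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathop{\mathsf{E}{}}\nolimits}
\providecommand{\prob}{\mathop{\mathsf{P}{}}\nolimits}
\providecommand{\cov}{\mathop{\mathrm{cov}{}}\nolimits}
\providecommand{\e}{\mathrm{e}}
\providecommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\title{Cover times and Gaussian records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lehec bounded the time a Markov chain needs to cover a set, from above
and from below, by generic chaining functionals of the commute distance.
We derive both bounds from one identity. It is obtained by running
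Matthews' argument with the states ranked by a Gaussian process, and
integrating by parts once. The lower bound comes out without Lehec's
$\log\log$ loss, so we also get the Ding, Lee and Peres estimate of the
cover time, using neither local times nor an isomorphism theorem.
\end{abstract}

\section{Introduction}
Consider an irreducible, positive recurrent Markov chain $(X_n)_{n\geq 0}$
on a finite or countable set $M$, with transition kernel $P$ and invariant
probability $\pi$. For a state $x$ and a non-empty set $A\subset M$ write
\[
T(x)=\inf\{n\geq 0\colon X_n=x\},\qquad T_{cov}(A)=\sup_{x\in A}T(x),
\]
and define the cover time of $A$ by
\[
\cov(A)=\sup_{z\in A}\E_z T_{cov}(A).
\]
The mean hitting times $H(x,y)=\E_xT(y)$ are finite and satisfy the
triangle inequality $H(x,z)\leq H(x,y)+H(y,z)$. Symmetrizing them gives
the commute distance
\[
d(x,y)=H(x,y)+H(y,x).
\]
We are interested in reading the order of magnitude of $\cov(A)$ off the
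metric space $(A,d)$. The letter $L$ stands for a universal constant, whose
value may change from one occurrence to the next.

\subsection*{The chaining functionals}
Put $N_0=1$ and $N_n=2^{2^n}$ for $n\geq 1$. An admissible sequence for a
set $A$ is a sequence $(\mathcal A_n)_{n\geq 0}$ of partitions of $A$, each
refining the previous one, such that $\mathcal A_n$ has at most $N_n$
cells. The cell of $\mathcal A_n$ in which $x$ lies is written $A_n(x)$.
\begin{defi}
For a metric space $(A,\rho)$ and $\alpha\in\{1,2\}$ let
\[
\gamma_\alpha(A,\rho)=\inf\,\sup_{x\in A}\sum_{n\geq 0}
2^{n/\alpha}\Delta(A_n(x),\rho),
\]
where $\Delta$ is the diameter and the infimum runs over admissible
sequences.
\end{defi}
A sum of squares of non-negative numbers is at most the square of their
sum, so
\begin{equation}
\label{gamma-comparison}
\gamma_1(A,d)\leq\bigl[\gamma_2(A,\sqrt d)\bigr]^2 .
\end{equation}
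We use Talagrand's majorizing measure theorem~\cite{T87,T05} in the
following form.
\begin{thm}
\label{talagrand}
Let $(A,\rho)$ be a finite metric space and let $(\eta(x))_{x\in A}$ be a
centered Gaussian process with $\E(\eta(x)-\eta(y))^2=\rho(x,y)^2$. Then
\begin{align}
\label{tal-upper}
\E\bigl(\max_A\eta-\min_A\eta\bigr)^2&\leq L\,\gamma_2(A,\rho)^2,\\
\label{tal-lower}
\gamma_2(A,\rho)&\leq L\,\E\max_A\eta .
\end{align}
\end{thm}

\subsection*{The known estimates}
Ding, Lee and Peres~\cite{DLP} proved that for a reversible chain on a
finite set, $\cov(M)$ is within a universal factor of
$[\gamma_2(M,\sqrt d)]^2$. They compare the local times of the chain with
the Gaussian free field through the generalized second Ray--Knight theorem.
For the lower bound they also need a percolation argument on a tree
extracted from Talagrand's theory. The simplest proof of that lower bound
known to us is Zhai's~\cite{ZHAI}, which follows a program of
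Ding~\cite{DING} and gives concentration as well. It keeps the Ray--Knight
theorem and replaces the percolation by a stochastic domination, also found
by Lupu~\cite{LUPU}, which is proved by extending the walk and the field to
the interior of the edges. Theorem~\ref{talagrand} then converts the result
into a statement about $\gamma_2$.

Lehec~\cite{LEHEC}, building on~\cite{BDNP,KKLV}, avoided isomorphism
theorems. He showed that for every $A\subset M$
\begin{equation}
\label{lehec}
\frac1L\,\gamma_1(A,d)\leq\cov(A)\leq L\bigl[\gamma_2(A,\sqrt d)\bigr]^2 ,
\end{equation}
reversibility being required for the first inequality only. His upper bound
combines a deviation inequality for numbers of visits, a chaining of return
times and a restarting argument. His lower bound applies Talagrand's
theorem on growth conditions, whose hypothesis is checked by a refinement
of Matthews' bound~\cite{MAT} and a coloring argument for directed graphs.
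The two sides of~\eqref{lehec} can differ by a factor of order
$\log\log\abs A$.

\subsection*{Purpose of this article}
We give one short argument for both halves of~\eqref{lehec}. Here are the
statements.
\begin{thm}
\label{main-upper}
For every irreducible, positive recurrent chain and every non-empty
$A\subset M$,
\[
\cov(A)\leq L\bigl[\gamma_2(A,\sqrt d)\bigr]^2 .
\]
\end{thm}
\begin{thm}
\label{main-lower}
If the chain is also reversible, then for every non-empty $A\subset M$,
\[
\gamma_1(A,d)\leq\bigl[\gamma_2(A,\sqrt d)\bigr]^2\leq L\cov(A).
\]
\end{thm}
\begin{rem}
If $A$ is a singleton, all these quantities vanish. If $A$ is infinite,
then $\cov(A)=+\infty$ because distinct states are hit at distinct times,
and $\gamma_2(A,\sqrt d)=+\infty$ because every finite partition of $A$ has
a cell of diameter at least $1$. So from now on $2\leq\abs A<+\infty$.
\end{rem}
Matthews' method is to rank the points of $A$ at random and to wait,
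repeatedly, for the highest ranked point not yet visited. He takes a uniform
ranking. We rank the points by the values of a Gaussian process $\eta$
satisfying $\E(\eta(x)-\eta(y))^2=d(x,y)$. If $Y_0$ is the starting point
and $Y_1,Y_2,\dotsc$ are the successive targets, it turns out that
\[
\E\sum_k d(Y_{k-1},Y_k)=\E\sum_k\bigl(\eta(Y_k)-\eta(Y_{k-1})\bigr)^2 ,
\]
just as if the targets had been chosen independently of $\eta$. The left
side dominates the expected time to cover $A$, and for a reversible chain
it equals twice that time plus a boundary term. The sum on the right lies
between $(\max_A\eta-\eta(Y_0))^2$ and $2(\max_A\eta-\min_A\eta)^2$. Both
theorems then follow from Theorem~\ref{talagrand}.

The Gaussian ranking and this identity (Lemma~\ref{records}) are new as far
as we know. The other ingredients are known, and are credited and proved as
they come. Theorem~\ref{talagrand} does not involve Markov chains, and each
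of the three proofs described above quotes either it or the partitioning
theorem behind it. For completeness, the appendix recalls how it follows
from Sudakov's inequality and Gaussian concentration.

\section{The upper bound}
Nothing in this section requires reversibility.

\subsection*{The Gaussian process}
The commute time is the square of a Euclidean distance. For finite
non-reversible chains this is in Boley, Ranjan and Zhang~\cite{BRZ} and in
Doyle and Steiner~\cite{DS}, whose argument we follow. See also Eisenbaum
and Kaspi~\cite{EK} for general Markov processes.
\begin{lem}
\label{field}
There is a centered Gaussian process $(\eta(x))_{x\in A}$ such that
$\E(\eta(x)-\eta(y))^2=d(x,y)$ for all $x,y\in A$.
\end{lem}
\begin{proof}
Fix a state $o$ and for $x,y\in M$ set
\[
g_y(x)=G(x,y)=H(x,o)+H(o,y)-H(x,y).
\]
Then $g_y(o)=0$, and $0\leq g_y\leq d(o,y)$ by the triangle inequality, so
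that $g_y\in L^2(\pi)$. Conditioning on the first step, and recalling that
the mean return time to $y$ is $1/\pi(y)$, we get
$(I-P)H(\cdot,y)=1-\mathbf 1_{\{y\}}/\pi(y)$. Hence
$(I-P)g_x=\mathbf 1_{\{x\}}/\pi(x)-\mathbf 1_{\{o\}}/\pi(o)$, and
\begin{equation}
\label{green}
G(x,y)=\bigl\langle(I-P)g_x,\,g_y\bigr\rangle_{L^2(\pi)} .
\end{equation}
As $P$ is a contraction of $L^2(\pi)$, the symmetric kernel
$K(x,y)=\frac12(G(x,y)+G(y,x))$ is positive semidefinite. A centered
Gaussian process with covariance $K$ satisfies
\[
\E(\eta(x)-\eta(y))^2=G(x,x)+G(y,y)-G(x,y)-G(y,x)=d(x,y).\qedhere
\]
\end{proof}
Since $d(x,y)>0$ for $x\neq y$, the function $\eta$ is almost surely
one-to-one.

\subsection*{Records}
\begin{defi}
Let $x_0,\dotsc,x_m$ be a list of the points of $A$, without repetition,
and let $\eta\colon A\to\R$ be one-to-one. The \emph{record path}
$Y_0,\dotsc,Y_r$ starts at $Y_0=x_0$. As long as $Y_k\neq x_m$, the next
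point $Y_{k+1}$ is the maximizer of $\eta$ among the points listed strictly
after $Y_k$. The path stops at $Y_r=x_m$.
\end{defi}
Thus $Y_1,\dotsc,Y_r$ are those points $x_j$, $j\geq1$, at which $\eta$ is
larger than at all later points. In particular
\begin{equation}
\label{monotone}
\max_{A\setminus\{x_0\}}\eta=\eta(Y_1)>\eta(Y_2)>\dots>\eta(Y_r).
\end{equation}
The next lemma is the main step.
\begin{lem}
\label{records}
If the list is deterministic and $\eta$ is the process of
Lemma~\ref{field}, then
\[
\E\sum_{k=1}^r d(Y_{k-1},Y_k)
=\E\sum_{k=1}^r\bigl(\eta(Y_k)-\eta(Y_{k-1})\bigr)^2 .
\]
\end{lem}
\begin{proof}
Let $D(x,y)=(\eta(x)-\eta(y))^2-d(x,y)$, and for $1\leq j\leq m$ let
$\tau_j$ be the maximizer of $\eta$ on $\{x_j,\dotsc,x_m\}$. We claim that
\begin{equation}
\label{claim}
c_j=\E D(x,\tau_j)\quad\text{does not depend on }x\in A.
\end{equation}
Write $\eta(x)=\langle v_x,\xi\rangle$ with $\xi$ a standard Gaussian
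vector, so that $K(x,y)=\langle v_x,v_y\rangle$. The maximum $\eta(\tau_j)$
is a Lipschitz function of $\xi$ whose gradient is $v_{\tau_j}$ almost
everywhere. Gaussian integration by parts therefore gives
\[
\E\bigl[\eta(x)\eta(\tau_j)\bigr]=\E\langle v_x,v_{\tau_j}\rangle
=\E K(x,\tau_j).
\]
So in the expansion
\[
\begin{split}
D(x,\tau_j)=\bigl[\eta(x)^2-K(x,x)\bigr]
&-2\bigl[\eta(x)\eta(\tau_j)-K(x,\tau_j)\bigr]\\
&+\bigl[\eta(\tau_j)^2-K(\tau_j,\tau_j)\bigr]
\end{split}
\]
the first two brackets have mean zero. The third does not involve $x$,
which proves~\eqref{claim}.

The steps $(Y_{k-1},Y_k)$ of the record path are the pair $(x_0,\tau_1)$
and the pairs $(x_j,\tau_{j+1})$ for which $1\leq j<m$ and $\tau_j=x_j$.
If $\tau_j=x_j$ then $D(x_j,\tau_j)=0$, and otherwise $\tau_j=\tau_{j+1}$.
Consequently
\[
\sum_{k=1}^rD(Y_{k-1},Y_k)
=D(x_0,\tau_1)+\sum_{j=1}^{m-1}\bigl[D(x_j,\tau_{j+1})-D(x_j,\tau_j)\bigr].
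\]
By~\eqref{claim} the expectation of the right side telescopes to $c_m$, and
$c_m=\E D(x_m,x_m)=0$.
\end{proof}

\subsection*{Matthews' argument}
Now start the chain at $z\in A$ and list the points of $A$ in the order in
which the chain discovers them. Then $Y_0=z$ and $T(Y_r)=T_{cov}(A)$. The
following identity is the one behind Matthews' bounds~\cite{MAT}. An
averaged form of it, with uniform weights, appears in~\cite{AGH}.
\begin{lem}
\label{matthews}
For this random list and any deterministic one-to-one $\eta\colon A\to\R$,
\[
\E_zT_{cov}(A)=\E_z\sum_{k=1}^rH(Y_{k-1},Y_k).
\]
\end{lem}
\begin{proof}
Put $Y_k=Y_r$ for $k>r$, and $S_k=T(Y_k)$. If $A$ is covered at time
$S_{k-1}$, then $Y_k=Y_{k-1}$. If not, $Y_k$ maximizes $\eta$ among the
points of $A$ still unvisited at that time. In both cases $Y_k$ is
determined by the trajectory up to time $S_{k-1}$, and $S_k$ is the first
time from $S_{k-1}$ on at which the chain is at $Y_k$. By induction the
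$S_k$ are stopping times, and the strong Markov property gives
\[
\E_z(S_k-S_{k-1})=\E_zH(Y_{k-1},Y_k).
\]
Sum over $1\leq k\leq m$, noting that $S_0=0$ and $S_m=T_{cov}(A)$.
\end{proof}
From now on $\eta$ is the process of Lemma~\ref{field}, taken independent
of the chain, and $\E_z$ averages over both. Conditioning on $\eta$ in
Lemma~\ref{matthews}, and on the chain in Lemma~\ref{records}, we obtain
\begin{align}
\label{id-chain}
\E_z\sum_{k=1}^rH(Y_{k-1},Y_k)&=\E_zT_{cov}(A),\\
\label{id-gauss}
\E_z\sum_{k=1}^rd(Y_{k-1},Y_k)
&=\E_z\sum_{k=1}^r\bigl(\eta(Y_k)-\eta(Y_{k-1})\bigr)^2 .
\end{align}
\begin{prop}
\label{prop-upper}
We have $\cov(A)\leq2\,\E(\max_A\eta-\min_A\eta)^2$.
\end{prop}
\begin{proof}
By~\eqref{monotone}, the increments of $\eta$ along the record path are all
negative, except possibly the first. Hence
\[
\begin{split}
\sum_{k=1}^r\bigl(\eta(Y_k)-\eta(Y_{k-1})\bigr)^2
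&\leq\bigl(\eta(Y_1)-\eta(z)\bigr)^2+\bigl(\eta(Y_1)-\eta(Y_r)\bigr)^2\\
&\leq2\bigl(\max_A\eta-\min_A\eta\bigr)^2 .
\end{split}
\]
Since $H\leq d$, the result follows from~\eqref{id-chain}
and~\eqref{id-gauss}.
\end{proof}
Together with~\eqref{tal-upper} for $\rho=\sqrt d$, this proves
Theorem~\ref{main-upper}.

\section{The lower bound}
We use the same two identities in the other direction. Reversibility
enters through the fact that $d-2H$ is a gradient, which is a form of the
cycle identity of Coppersmith, Tetali and Winkler~\cite{CTW}.
\begin{prop}
\label{prop-lower}
If the chain is reversible, then for every $z\in A$
\[
\bigl(\E\max_A\eta\bigr)^2
\leq2\,\E_zT_{cov}(A)+\max_{x\in A}H(x,z)\leq3\cov(A).
\]
\end{prop}
\begin{proof}
The operator $P$ is now self-adjoint on $L^2(\pi)$, so $G(x,y)=G(y,x)$
by~\eqref{green}. With $\varphi(x)=H(x,o)-H(o,x)$ this reads
\[
H(y,x)-H(x,y)=\varphi(y)-\varphi(x).
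\]
Thus $d(x,y)=2H(x,y)+\varphi(y)-\varphi(x)$, and
$\varphi(Y_r)-\varphi(z)\leq H(Y_r,z)$. Summing along the record path and
using~\eqref{id-chain}, we get
\[
\E_z\sum_{k=1}^rd(Y_{k-1},Y_k)
\leq2\,\E_zT_{cov}(A)+\max_{x\in A}H(x,z).
\]
On the other hand, the maximum of $\eta$ on $A$ is attained at $z$ or at
$Y_1$. Keeping only the term $k=1$ on the right of~\eqref{id-gauss} gives
\[
\E_z\sum_{k=1}^rd(Y_{k-1},Y_k)
\geq\E\bigl(\max_A\eta-\eta(z)\bigr)^2\geq\bigl(\E\max_A\eta\bigr)^2 .
\]
Finally $H(x,z)\leq\E_xT_{cov}(A)\leq\cov(A)$ for every $x\in A$.
\end{proof}
Together with~\eqref{tal-lower} and~\eqref{gamma-comparison}, this proves
Theorem~\ref{main-lower}.
\begin{rems}
\begin{enumerate}
\item Since $z$ is arbitrary, we have in fact shown that
\[
\bigl[\gamma_2(A,\sqrt d)\bigr]^2
\leq L\Bigl(\min_{z\in A}\E_zT_{cov}(A)+\Delta(A,d)\Bigr).
\]
Lehec proves this refinement with $\gamma_1(A,d)$ on the left.
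\item Close the record path by setting $Y_{r+1}=z$. The terms in $\varphi$
then cancel. Moreover~\eqref{id-gauss} extends to the extra step, because
$Y_r$, the last point discovered, is independent of $\eta$. So the expected
time a reversible chain started at $z$ needs to cover $A$ and then come back
to $z$ is exactly
\[
\frac12\,\E_z\sum_{k=1}^{r+1}\bigl(\eta(Y_k)-\eta(Y_{k-1})\bigr)^2 .
\]
\end{enumerate}
\end{rems}

\section*{Appendix}
We prove Theorem~\ref{talagrand}. Nothing here is new: the arguments are
Talagrand's~\cite{T92,T05} (see also~\cite{VH} for the use of suprema over
balls), and a reader who knows the theorem can skip them. Balls and
diameters refer to $\rho$, and we assume $\abs A\geq2$.

\begin{proof}[Proof of~\eqref{tal-upper}]
Take an admissible sequence for which
$S=\sup_x\sum_n2^{n/2}\Delta(A_n(x))$ is finite. Choose a point in each
cell and let $p_n(x)$ be the point chosen in $A_n(x)$. Then $p_0$ is
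constant and $p_n(x)=x$ for large $n$. Hence
$\max_A\eta-\min_A\eta\leq2SZ$, where
\[
Z=\sup_{n\geq0,\;x\in A}
\frac{\abs{\eta(p_{n+1}(x))-\eta(p_n(x))}}{2^{n/2}\Delta(A_n(x))}
\]
and $0/0=0$. For each $n$ there are at most $N_{n+1}$ such ratios, and each
is the absolute value of a centered Gaussian variable of variance at most
$2^{-n}$. For $u\geq4$ this gives
\[
\prob(Z>u)\leq\sum_{n\geq0}2N_{n+1}\e^{-2^{n-1}u^2}\leq L\e^{-u^2/4},
\]
so $\E Z^2\leq L$.
\end{proof}

The other inequality rests on two classical facts. Sudakov's inequality
says that if $x_1,\dotsc,x_\ell$ are at mutual distances at least $a$, then
$\E\max_i\eta(x_i)\geq c_0a\sqrt{\log\ell}$, with $c_0>0$ universal.
Gaussian concentration says that a maximum $W$ of finitely many centered,
jointly Gaussian variables of variance at most $\sigma^2$ satisfies
$\E\e^{\lambda(W-\E W)}\leq\e^{\lambda^2\sigma^2/2}$ for all real
$\lambda$. By Jensen's inequality, any $\ell$ such maxima then satisfy
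$\E\max_i(\E W_i-W_i)\leq\sigma\sqrt{2\log\ell}$.

\begin{proof}[Proof of~\eqref{tal-lower}]
Let $F=\E\max_A\eta$ and $f(x,a)=\E\max_{B(x,a)}\eta\in[0,F]$, where
$B(x,a)$ is the closed ball in $A$. Fix a universal $q\geq2$ such that
$c=c_0/2-\sqrt2/q$ is positive. Suppose that $x_1,\dotsc,x_\ell$ are at
mutual distances at least $a/2$, let $U=\bigcup_iB(x_i,a/q)$, and put
$W_i=\max_{B(x_i,a/q)}\eta-\eta(x_i)$. Then
\[
\max_U\eta\geq\max_i\eta(x_i)+\min_i\E W_i-\max_i(\E W_i-W_i),
\]
and the two facts above yield
\begin{equation}
\label{sudakov}
\E\max_U\eta\geq c\,a\sqrt{\log\ell}+\min_if(x_i,a/q).
\end{equation}

Let $a_j=q^{-j}\Delta(A)$ for $j\geq-1$. We build nested partitions
$(\mathcal P_j)_{j\geq0}$, the cells of $\mathcal P_j$ having diameter at
most $a_j$. Start with $\mathcal P_0=\{A\}$. To split a cell $C$ of
$\mathcal P_{j-1}$, repeat the following for $i=1,2,\dotsc$ until $C$ is
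exhausted. Among the remaining points of $C$ pick $x_i$ maximizing
$f(\cdot,a_{j+1})$, and remove the set $C_i$ of remaining points within
distance $a_j/2$ of $x_i$. The sets $C_i$ are the new cells. For
$x\in C_\ell$ put $\ell_j(x)=\ell$.

For such an $x$, the points $x_1,\dotsc,x_\ell$ are at mutual distances at
least $a_j/2$. They satisfy $f(x_i,a_{j+1})\geq f(x,a_{j+1})$ and
$B(x_i,a_{j+1})\subset B(x,a_{j-2})$. So~\eqref{sudakov} gives
$c\,a_j\sqrt{\log\ell_j(x)}\leq f(x,a_{j-2})-f(x,a_{j+1})$, and therefore
\begin{equation}
\label{labels}
\sum_{j\geq1}a_j\sqrt{\log\ell_j(x)}\leq3F/c\qquad\text{for all }x\in A.
\end{equation}

It remains to turn $(\mathcal P_j)$ into an admissible sequence. Give the
cell of $\mathcal P_j$ containing $x$ the weight
$w_j(x)=\prod_{i=1}^j(2\ell_i(x))^{-2}$. Since
$\sum_{\ell\geq1}(2\ell)^{-2}<1/2$, the weights of all cells of all levels
$j\geq1$ add up to less than $1$. Counting level $0$ too, at most $N_n$
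cells thus have weight at least $1/N_n$. Let $j_n(x)$ be the largest
$j\geq0$ with $w_j(x)\geq1/N_n$. Put $x$ and $y$ in the same cell of
$\mathcal A_n$ when $j_n(x)=j_n(y)$ and they share their cell at that
level. Then $\abs{\mathcal A_n}\leq N_n$. Two points that share a cell also
share their cells and weights at all earlier levels, so $\mathcal A_{n+1}$
refines $\mathcal A_n$.

If $j_n(x)=j-1$, then $\Delta(A_n(x))\leq a_{j-1}$ and
$1/w_j(x)\geq\max(N_n,4)$, whence
\[
2^{n/2}\leq\sqrt{\log_2(1/w_j(x))}
\leq L\sum_{i=1}^j\bigl(1+\sqrt{\log\ell_i(x)}\bigr).
\]
The sum of $2^{n/2}$ over all such $n$ is at most $L$ times its largest
term. Using~\eqref{labels} we conclude that
\[
\begin{split}
\sum_{n\geq0}2^{n/2}\Delta(A_n(x))
&\leq L\sum_{j\geq1}a_{j-1}\sum_{i=1}^j\bigl(1+\sqrt{\log\ell_i(x)}\bigr)\\
&\leq L\sum_{i\geq1}a_i\bigl(1+\sqrt{\log\ell_i(x)}\bigr)
\leq L\bigl(\Delta(A)+F\bigr).
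\end{split}
\]
Lastly $\Delta(A)\leq LF$, by Sudakov's inequality for two points.
\end{proof}

\end{document}
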